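\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fcsp}{\mathfrak{csp}}
\newcommand{\CSp}{{\rm CSp}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\rd}{{\rm d}}
\newcommand{\wZ}{\widehat{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\title[Legendrian cone structures and horizontal splittings]{Legendrian cone structures and horizontal splittings: an elementary proof}
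\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang proved that the canonical distribution on the contact G-structure of a nondegenerate isotrivial Legendrian cone structure has a holomorphic horizontal splitting, provided the fiber is not a subadjoint variety. We give a short, self-contained proof. The splitting comes from a single bracket computation. The characterization of subadjoint varieties by contact prolongations comes from a dimension count at two fixed points of a $\C^{\times}$-action.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, manifolds, bundles and maps are holomorphic, and projective varieties are irreducible.

Let $M$ be a complex manifold. A subbundle $D \subset T_M$ of corank one is a contact structure when the form $\omega: \wedge^2 D \to T_M/D$ induced by the Lie bracket is everywhere nondegenerate. The structures studied here arose from the conjecture that contact Fano manifolds are homogeneous. (Proofs of that conjecture have recently been announced, see \cite{OAI} and \cite{HLW}; they play no role below.) We use the terminology of \cite{Hw}.

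\begin{definition}\label{d.Legendre}
Let $(V, \sigma)$ be a symplectic vector space of dimension $2n+2$, and let $\CSp(V)$ be the group of linear automorphisms preserving $\sigma$ up to a scalar.
\begin{itemize}
\item[(1)] A nonsingular projective variety $Z \subset \BP V$, with affine cone $\wZ \subset V$, is a {\em Legendrian submanifold} if the tangent space $T_v \subset V$ of $\wZ$ is Lagrangian at each nonzero $v \in \wZ$. It is {\em nondegenerate} if $\wZ$ spans $V$. This forces $n \geq 1$.
\item[(2)] Its {\em automorphism group} is the stabilizer $G^Z$ of $\wZ$ in $\CSp(V)$.
\item[(3)] A {\em subadjoint variety} is a nondegenerate Legendrian submanifold $Z$ on which $G^Z$ is transitive.
\end{itemize}
\end{definition}

On a contact Fano manifold whose Picard group is generated by the contact line bundle, the tangent directions of the contact lines through a general point form a union of Legendrian submanifolds, by Kebekus \cite{Ke}. When they form a subadjoint variety, the Fano manifold is homogeneous, by Mok \cite{Mo}. These results led Hwang to the following notion.

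\begin{definition}\label{d.cone}
Let $(M,D)$ be a contact manifold with $\dim M = \dim V + 1$. A {\em contact frame} at $x \in M$ is a linear isomorphism $f: V \to D_x$ under which $\omega_x$ corresponds to a multiple of $\sigma$. Given a Legendrian submanifold $Z \subset \BP V$, a submanifold $\sC \subset \BP D$ is a {\em $Z$-isotrivial Legendrian cone structure} if for each $x \in M$ some contact frame at $x$ carries $Z$ onto $\sC_x$. The frames with this property make up the {\em associated principal $G^Z$-bundle}.
\end{definition}

Our aim is a simpler proof of the main result of \cite{Hw}, which is Theorem 1.6 there.

\begin{theorem}[Hwang]\label{t.main}
Suppose that the nondegenerate Legendrian submanifold $Z \subset \BP V$ is not a subadjoint variety. Let $\pi: \sP \to M$ be the principal $G^Z$-bundle associated with a $Z$-isotrivial Legendrian cone structure on a contact manifold $(M,D)$. Put $T^{\pi} = \Ker (\rd \pi)$ and $\sD = (\rd \pi)^{-1}(D) \subset T_{\sP}$. Then $\sD = T^{\pi} \oplus \sH$ for some holomorphic subbundle $\sH \subset \sD$.
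\end{theorem}

We keep Hwang's division of the problem into two statements. Theorem \ref{t.split} produces the splitting when there is no nonzero contact prolongation, and Theorem \ref{t.hom} shows that a nonzero contact prolongation makes $Z$ subadjoint. Together they give Theorem \ref{t.main}. Both are proved in full, and the references below serve only for attribution.

Theorem \ref{t.split} is an instance of the classical normalization of torsion (\cite{St}, \cite{Mr}). To define the torsion of a horizontal subspace, \cite{Hw} attaches to it a line transverse to $D$, extends the soldering form, and tracks the dependence on these choices. We avoid this by evaluating torsion only on the kernel of $\sigma: \wedge^2 V \to \C$, as is customary for partial contact connections (see Section 2.2 of \cite{CZ}).

The main simplification is in Theorem \ref{t.hom}. The proof in \cite{Hw} uses a lemma of Hwang and Mok \cite{HM} to show that $Z$ is Euler-symmetric. It then identifies $Z$ with the variety defined by a cubic form, by means of fundamental forms and a theorem of Fu and Hwang \cite{FH}. Finally it applies Corollary 26 of \cite{LM}, which rests on a classification of cubic forms. The work closest to ours, by Ding and Luo \cite{DL} and by Ye (Propositions 4.1 and 4.4 of \cite{Ye}; see Remark 4.5 there for an account of \cite{DL}), replaces this last step by a direct argument. For the variety of a cubic form with nonzero Hessian determinant, they deduce from smoothness that the multiplicative Legendre transform is a polynomial. This gives a second group of translations, centered at the point at infinity, and hence homogeneity.

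Our Proposition \ref{p.weights} shares with their argument the idea of using both ends of a $\C^{\times}$-action. However, it needs only the weights of the action. One count in a graded ring shows that each end has an open orbit, so there is no need to identify $Z$ with a model or to control a Hessian. Fundamental forms, cubic forms and Legendre transforms do not appear. We also replace the appeal to \cite{HM} by a few lines using the Legendrian condition.

\section{Contact prolongation and horizontal splitting}\label{s.split}

Let $(V,\sigma)$ be a symplectic vector space with $\dim V \geq 4$. Each element $b$ of the Lie algebra $\fcsp(V)$ of $\CSp(V)$ satisfies
\begin{equation}\label{e.csp}
\sigma(bu, v) + \sigma(u, bv) = \chi(b)\, \sigma(u,v), \qquad \chi(b) := \frac{2 \tr (b)}{\dim V}.
\end{equation}

\begin{definition}\label{d.prolong}
Let $\fg \subset \fcsp(V)$ be a Lie subalgebra. A linear map $A: V \to \fg$, $u \mapsto A_u$, is a {\em contact prolongation} of $\fg$ if there is a vector $\vec{A} \in V$ such that, for all $u, v \in V$,
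\begin{equation}\label{e.prolong}
A_u v - A_v u = \sigma(u,v)\, \vec{A} \qquad \mbox{and} \qquad \chi(A_u) = \sigma(\vec{A}, u).
\end{equation}
\end{definition}

\begin{theorem}\label{t.split}
Let $G \subset \CSp(V)$ be a closed complex subgroup whose Lie algebra $\fg$ has no nonzero contact prolongation. Let $\pi: \sP \to M$ be a principal $G$-subbundle of the bundle of contact frames of $(M,D)$. Then $T^{\pi}$ has a holomorphic complement in $\sD = (\rd \pi)^{-1}(D)$.
\end{theorem}

For the proof, put $\Lambda := \Ker (\sigma: \wedge^2 V \to \C)$ and define
$$ \partial: \Hom(V, \fg) \to \Hom(\Lambda, V), \qquad \partial A \Big(\sum_i u_i \wedge v_i\Big) = \sum_i (A_{u_i} v_i - A_{v_i} u_i).$$

\begin{lemma}\label{l.kernel}
If $\partial A = 0$, then $A$ is a contact prolongation.
\end{lemma}

\begin{proof}
The hypothesis says that $A_u v - A_v u = \sigma(u,v) a$ for a fixed $a \in V$. Given $w \in V$, we can choose $u, v \in w^{\perp}$ with $\sigma(u,v) = 1$, because $\dim V \geq 4$. Then $A_w u = A_u w$ and $A_w v = A_v w$. Applying \eqref{e.csp} to $A_w$, and then to $A_u$ and $A_v$, gives
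$$ \chi(A_w) = \sigma(A_u w, v) + \sigma(u, A_v w) = - \sigma(w, A_u v - A_v u) = \sigma(a, w). $$
So \eqref{e.prolong} holds with $\vec{A} = a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.split}]
Define $\theta: \sD \to V$ by $\theta_f = f^{-1} \circ \rd \pi$ at the frame $f \in \sP$. It is surjective with kernel $T^{\pi}$. A {\em lift} $X$ on an open subset of $\sP$ is a family of sections $X_u$ of $\sD$, linear in $u \in V$, with $\theta(X_u) = u$. Lifts exist locally. It suffices to find a global one, since its values span a complement of $T^{\pi}$.

If $\alpha$ is a local 1-form defining $D$, then $\pi^* \alpha$ defines $\sD$. At $f \in \sP$ we have
$$(\pi^* \alpha)([X_u, X_v]) = - \rd \alpha (f(u), f(v)) = c(f)\, \sigma(u,v)$$
for a scalar $c(f)$ independent of $u$ and $v$. Thus $\sum_i [X_{u_i}, X_{v_i}]$ is a section of $\sD$ whenever $\sum_i u_i \wedge v_i \in \Lambda$. So $X$ has a {\em torsion} $\tau_X$, the holomorphic function with values in $\Hom(\Lambda, V)$ given by
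$$ \tau_X \Big(\sum_i u_i \wedge v_i\Big) := \theta \Big( \sum_i [X_{u_i}, X_{v_i}] \Big).$$

The right action $R_g$ of $g \in G$ preserves $\sD$, and $R_g^* \theta = g^{-1} \theta$. Let $\widetilde{b}$ be the fundamental vector field of $b \in \fg$. Differentiating along $g = \exp(tb)$ shows that $[\widetilde{b}, X_u]$ is a section of $\sD$ with
$$\theta([\widetilde{b}, X_u]) = b u.$$
This remains true when $b$ is a $\fg$-valued function, because the additional terms of the bracket lie in $T^{\pi}$.

Any other lift on the same open set has the form $(X+B)_u := X_u + \widetilde{B_u}$ for a holomorphic function $B$ with values in $\Hom(V, \fg)$. Since $T^{\pi}$ is closed under brackets, the last formula gives
$$ \tau_{X+B} = \tau_X + \partial B. $$
By Lemma \ref{l.kernel}, $\partial$ is injective. Fix a linear left inverse $\rho$ of $\partial$. Then
$$ (X + B) - \rho(\tau_{X+B}) = X - \rho(\tau_X). $$
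So the holomorphic lift $X - \rho(\tau_X)$ does not depend on $X$, and these local lifts glue to a global one.
\end{proof}

\section{Contact prolongation and homogeneity}\label{s.hom}

Fix a nondegenerate Legendrian submanifold $Z \subset \BP V$ of dimension $n$, and write $G = G^Z$. An element of $\fcsp(V)$ generates a flow preserving $\wZ$ exactly when it is tangent to $\wZ \setminus \{0\}$. So the Lie algebra of $G$ is
$$\fg = \{ b \in \fcsp(V) \mid b v \in T_v \mbox{ for all nonzero } v \in \wZ \}.$$
Note that $\Id \in \fg$, and that $v \in T_v = T_v^{\perp}$ for nonzero $v \in \wZ$.

\begin{theorem}\label{t.hom}
If $\fg$ has a nonzero contact prolongation, then $G$ is transitive on $Z$; that is, $Z$ is a subadjoint variety.
\end{theorem}

The formula in the first lemma is Proposition 3.7 of \cite{Hw}. It can be obtained in one step.

\begin{lemma}\label{l.formula}
Let $A$ be a contact prolongation of $\fg$ and put $\ell = \sigma(\vec{A}, \cdot)$. For nonzero $v \in \wZ$ and $w \in T_v$,
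$$ A_v w = \ell(v)\, w + \ell(w)\, v. $$
\end{lemma}

\begin{proof}
For any $u \in V$ we have $A_u v \in T_v$, so $\sigma(A_u v, w) = 0$. By \eqref{e.prolong}, $\sigma(A_v u, w) = \sigma(v,u) \ell(w)$. Now \eqref{e.csp} gives
$$ \sigma(u, A_v w) = \ell(v) \sigma(u,w) - \sigma(A_v u, w) = \sigma\big(u,\ \ell(v) w + \ell(w) v\big). \qedhere $$
\end{proof}

In \cite{Hw}, the next statement is deduced from Lemma 2.2.1 of \cite{HM}, a general result on prolongations. In the Legendrian case it is enough to look at the lines traced by the flows of the $A_v$.

\begin{lemma}\label{l.zero}
A contact prolongation $A$ of $\fg$ with $\vec{A} = 0$ is zero.
\end{lemma}

\begin{proof}
For nonzero $v \in \wZ$, the map $A_v$ annihilates $T_v$ by Lemma \ref{l.formula}. By \eqref{e.csp}, its image lies in $T_v^{\perp} = T_v$. Hence $A_v^2 = 0$, and $\Id + t A_v = \exp(t A_v)$ preserves $\wZ$ for all $t \in \C$.

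Take $u, v \in \wZ$ with $\sigma(u,v) \neq 0$, and put $w = A_u v = A_v u$. Then $u + tw$ and $v + tw$ lie in $\wZ$ for all $t$. Being a closed cone, $\wZ$ contains both $\C u + \C w$ and $\C v + \C w$. If $w \neq 0$, then $u$ and $v$ both belong to the Lagrangian space $T_w$, contrary to $\sigma(u,v) \neq 0$. So $A_u v = 0$.

Such pairs $(u,v)$ exist because $\wZ$ spans $V$, and they are dense in $\wZ \times \wZ$ by irreducibility. Thus the bilinear map $(u,v) \mapsto A_u v$ vanishes on $\wZ \times \wZ$, and therefore on $V \times V$.
\end{proof}

We come to the key step. Its proof uses the observation, found in \cite{Bu}, that the Hamiltonian vector field of a quadric containing $Z$ belongs to $\fg$.

\begin{proposition}\label{p.weights}
Suppose that $\fg$ contains a diagonalizable element $E$ with eigenvalues $0,1,2,3$, of multiplicities $1,n,n,1$. Then $G$ is transitive on $Z$.
\end{proposition}

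\begin{proof}
Let $V = V_0 \oplus V_1 \oplus V_2 \oplus V_3$ be the eigenspace decomposition. Choose linear coordinates $s$ on $V_0$, $x_1, \ldots, x_n$ on $V_1$, $y_1, \ldots, y_n$ on $V_2$, and $r$ on $V_3$. Let $v_0 \in V_0$ and $v_3 \in V_3$ be the vectors with $s(v_0) = r(v_3) = 1$. Since $\chi(E) = 3$, we have $\sigma(V_i, V_j) = 0$ unless $i + j = 3$. In particular, $\sigma(v_0, \cdot)$ is a nonzero multiple of $r$, and $\sigma(v_3, \cdot)$ is a nonzero multiple of $s$.

\medskip
{\em Step 1. The vector $v_0$ lies in $\wZ$, and its orbit $G v_0$ is open in $\wZ$.}

The affine variety $Y = \wZ \cap \{ s = 1\}$ is nonempty by nondegeneracy. It is isomorphic to an open subset of $Z$, so it is nonsingular of dimension $n$. For $t \in \C^{\times}$, let $t^E \in G$ be the element acting on $V_i$ by $t^i$. It preserves $Y$, and
\begin{equation}\label{e.limit}
\lim_{t \to 0} t^E v = v_0 \quad \mbox{for every } v \in Y.
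\end{equation}
Hence $v_0 \in Y$. This action grades the coordinate ring $R = \bigoplus_{k \geq 0} R_k$ of $Y$, with generators $x_i$, $y_i$, $r$ of degrees $1$, $2$, $3$. The maximal ideal of $v_0$ is $\fm = \bigoplus_{k > 0} R_k$, and
$$ \fm/\fm^2 = R_1 \oplus R_2/(R_1 \cdot R_1) \oplus \cdots. $$
The left side has dimension $n$, because $Y$ is nonsingular at $v_0$. But $R_1$ already has dimension $n$, because the $x_i$ are linearly independent on $Y$ by nondegeneracy. Therefore $R_2 = R_1 \cdot R_1$. In other words, there are quadratic forms $Q_i$ such that the quadrics
$$ q_i := s y_i - Q_i(x_1, \ldots, x_n), \qquad 1 \leq i \leq n, $$
vanish on $Y$, and hence on $\wZ$.

Define $b_i \in \End(V)$ by $\sigma(b_i v, \cdot) = (\rd q_i)_v$. The bilinear form $\sigma(b_i v, u)$ is symmetric, so $b_i \in \mathfrak{sp}(V)$. For nonzero $v \in \wZ$, the differential $(\rd q_i)_v$ annihilates $T_v$, so $b_i v \in T_v^{\perp} = T_v$. Thus $b_i \in \fg$. Moreover $\sigma(b_i v_0, \cdot) = y_i$, while $\sigma(v_0, \cdot)$ is a nonzero multiple of $r$. So $v_0, b_1 v_0, \ldots, b_n v_0$ are $n+1$ linearly independent vectors of $\fg v_0$. It follows that $\fg v_0 = T_{v_0}$, and $G v_0$ is open in $\wZ$.

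\medskip
{\em Step 2. Every nonzero $v \in \wZ$ lies in $G v_0$.}

The element $3\, \Id - E \in \fg$ satisfies the same hypothesis as $E$, with $V_0$ and $V_3$ exchanged. By Step 1, $G v_3$ is a nonempty open subset of $\wZ$, so it spans $V$. Hence there is $g \in G$ with $\sigma(g^{-1} v_3, v) \neq 0$, which means $s(gv) \neq 0$. As $G$ contains the scalars, we may assume $gv \in Y$. By \eqref{e.limit}, the vector $t^E g v$ belongs to the open set $G v_0$ for small $t \neq 0$. So $v \in G v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.hom}]
Let $A$ be a nonzero contact prolongation. By Lemma \ref{l.zero}, the linear form $\ell = \sigma(\vec{A}, \cdot)$ is nonzero. By nondegeneracy, there is $v \in \wZ$ with $\ell(v) = 1$. Lemma \ref{l.formula} shows that $A_v$ preserves $\C v$ and $T_v$, acting by $2$ on $\C v$ and by $1$ on $T_v/\C v$. By \eqref{e.csp}, it then preserves the whole flag
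$$ 0 \subset \C v \subset T_v \subset v^{\perp} \subset V, $$
whose successive quotients have dimensions $1,n,n,1$. The form $\sigma$ makes $v^{\perp}/T_v$ dual to $T_v/\C v$, and $V/v^{\perp}$ dual to $\C v$. Since $\chi(A_v) = \ell(v) = 1$, equation \eqref{e.csp} shows that $A_v$ acts by $0$ on $v^{\perp}/T_v$ and by $-1$ on $V/v^{\perp}$.

Thus $E := 2\, \Id - A_v \in \fg$ acts on the four quotients by the scalars $0,1,2,3$. It is annihilated by $t(t-1)(t-2)(t-3)$, hence diagonalizable, and Proposition \ref{p.weights} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Nondegeneracy gives $\dim V \geq 4$. Since $Z$ is not subadjoint, the Lie algebra of $G^Z$ has no nonzero contact prolongation, by Theorem \ref{t.hom}. Theorem \ref{t.split} now provides $\sH$.
\end{proof}

\end{document}
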